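\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newtheorem{subcase}{Subcase}[case]

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\title{On 2-connected graphs without cycles of length 1 modulo 3:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked how many edges an $n$-vertex graph can have if none of its cycles has length $\ell$ modulo $k$. For $2$-connected graphs and cycles of length $1$ modulo $3$, Bai, Chu, Li, Park and Ryu [arXiv:2606.02356] found the maximum for every $n$, together with all graphs attaining it. Their proof depends on Lov\'asz's description of the graphs without two disjoint cycles and on two long case analyses, one of them from an earlier paper. We give a short, self-contained proof of the whole theorem. After removing ears of length at least three, we determine the remaining graph from the bridges of one cycle of length divisible by $3$. The only general tools used are Menger's theorem and ear decompositions.
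\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $n(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $\ell(Q)$ for the length of a path or cycle $Q$. A cycle or path whose length is congruent to $\ell$ modulo $k$ is an $(\ell\bmod k)$-cycle or an $(\ell\bmod k)$-path. Among $n$-vertex graphs with no $(\ell\bmod k)$-cycle, the largest number of edges is denoted by $ex(n,\cC_{\ell\bmod k})$, and by $ex_2(n,\cC_{\ell\bmod k})$ if only $2$-connected graphs are allowed.

Bollob\'as \cite{Bol} proved the conjecture of Burr and Erd\H{o}s \cite{Erd} that $ex(n,\cC_{\ell\bmod k})=O(n)$ whenever the residue class contains an even number. For $k=3$, the exact value was found by Chen and Saito \cite{CS} when $\ell=0$, by Dean {\it et al.} \cite{DKOT} and Saito \cite{Sai} when $\ell=2$, and by Bai, Li, Pan and Zhang \cite{BLPZ} when $\ell=1$. In the last case the value is about $\frac53n$, and the large extremal graphs have many blocks. Bai, Chu, Li, Park and Ryu showed that $2$-connectivity lowers it to about $\frac32n$.

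\begin{theorem}[Bai {\it et al.} \cite{BCLPR}]\label{thm:main}
Let $n\ge3$ and $n\ne4$. Then
\[
ex_2(n,\cC_{1\bmod3})=f(n):=
\begin{cases}
\lceil\frac32n\rceil-3, & n=5;\\
\lceil\frac32n\rceil-2, & n\in\{3,6,7,8,9,11,12,14\};\\
\lceil\frac32n\rceil-1, & n=13\text{ or }n\ge15;\\
\lceil\frac32n\rceil, & n=10.
\end{cases}
\]
The extremal graphs are exactly the members of the family $\cH_n$ of Subsection~\ref{subsec:H}.
\end{theorem}

The proof in \cite{BCLPR}, which is the only one we know of, has four parts. Essential $2$-cuts are handled by a lemma from \cite{BLPZ} on two paths of different lengths modulo $3$. Essentially $3$-connected graphs with two disjoint cycles are handled by eleven claims from the main proof of \cite{BLPZ}. Those without two disjoint cycles are found by examining subdivisions of the graphs in a classification theorem of Lov\'asz \cite{Lov}. An induction, with a separate argument for $n=12$, then gives the theorem.

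We prove Theorem~\ref{thm:main} without any of these results. Colour a $(0\bmod3)$-cycle $0,1,2,0,1,2,\dots$ in order. A path outside the cycle that joins two different colours must have length $1$ modulo $3$. Once long ears have been removed, this forces the bridge containing the path to have at most four inner vertices. Exchanging the path with an arc gives another $(0\bmod3)$-cycle, so the same restriction applies to the arc. This determines the graph, whether or not it has two disjoint cycles, and the theorem follows by counting along the removed ears.

Several ingredients are borrowed. Extensions and the family $\cH_n$ are due to \cite{BCLPR}, and the graphs that emerge in our Lemma~\ref{lem:structure} appear there as the essentially $3$-connected examples. Lemma~\ref{lem:tree} is a many-terminal relative of the two-path lemma of \cite{BLPZ}, and takes from that paper the idea of comparing the two arcs of a cycle modulo $3$. Its proof uses the familiar choice of a non-separating cycle, as in Tutte \cite{Tut}, Thomassen and Toft \cite{TT}, and Bondy and Vince \cite{BV}.

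\subsection*{Organization}

Section~\ref{sec:families} describes the extremal graphs and gives the lower bound. Section~\ref{sec:lemmas} states the structural lemma and studies the bridges of a cycle. In Section~\ref{sec:proofs} we deduce Theorem~\ref{thm:main} from the structural lemma and then prove that lemma. Section~\ref{sec:remarks} notes two further consequences.

\section{Extremal graph families}\label{sec:families}

\subsection{Ears and extensions}

From now on all congruences are modulo $3$. A graph is \emph{good} if it is $2$-connected and has no $(1\bmod3)$-cycle. An \emph{ear} of a graph $F$ is a path whose two distinct ends lie in $F$ and which has no other vertex and no edge in $F$. A path in a graph $G$ is a \emph{thread} if each of its internal vertices has degree $2$ in $G$.

We use two classical theorems (see \cite[Chapter 3]{Die}). By Whitney's theorem, adding an ear preserves $2$-connectivity, and a $2$-connected graph can be built from any of its $2$-connected subgraphs by adding ears one at a time. By Menger's theorem, two disjoint cycles in a $2$-connected graph are joined by two disjoint paths.

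Put
\[
\phi(G)=3n(G)-2e(G).
\]
A cycle of length $t$ has $\phi=t$, and adding an ear of length $t$ changes $\phi$ by $t-3$. For an $n$-vertex graph, $e(G)\ge f(n)$ is equivalent to $\phi(G)\le g(n):=3n-2f(n)$; see Table~\ref{tab:g}.

\begin{table}[htbp]
\centering
\begin{tabular}{c||c|c|c|c|c|c}
\hline
$n$ & $10$ & odd, $\ge13$ & even, $\ge16$ & $3,7,9,11$ & $6,8,12,14$ & $5$\\\hline
$g(n)$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$\\\hline
\end{tabular}
\caption{The function $g(n)=3n-2f(n)$.}\label{tab:g}
\end{table}

Add to a good graph $H$ an ear of length $i+1$ with ends $x,y$. The result is good exactly when $H$ has no $(-i\bmod3)$-path from $x$ to $y$. In that case, following \cite{BCLPR}, it is called an \emph{$i$-extension} of $H$. We write $\cL_i(H)$ for the set of $i$-extensions of $H$, and $\cL_i(\cH)$ for the set of $i$-extensions of members of a family $\cH$.

\subsection{The family $\cH_n$}\label{subsec:H}

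Let $P_0$ be the Petersen graph, presented as a hexagon $c_0c_1\dots c_5$ and four more vertices $o,z_0,z_1,z_2$, where $z_i$ is adjacent to $o$, $c_i$ and $c_{i+3}$ (see Figure~\ref{fig:base}). Recall that its cycle lengths are $5,6,8,9$, and that its automorphism group is transitive on vertices, on edges and on non-adjacent pairs. For $j\le3$, let $P_j$ be obtained by deleting the first $j$ of the edges $z_2c_2$, $z_1c_4$, $z_0c_0$. A rotation permutes these three edges cyclically, so deleting any $j$ of them gives the same graph.

A \emph{spider} with \emph{feet} $x_0,x_1,x_2$ is a tree formed by three paths $uy_ix_i$, $i=0,1,2$. For $p\ge0$, let $T_p$ consist of a triangle $x_0x_1x_2$ and $p$ spiders that have these feet and are otherwise disjoint. Let $T_p^j$ be $T_p$ with $j$ edges of the triangle deleted. The basic graphs of \cite{BCLPR} are
\begin{gather*}
H_3=T_0,\qquad H_5=C_5,\qquad H_7=T_1,\qquad H_{11}=T_2,\\
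H_8=P_0-\{o,z_2\},\qquad H_9=P_0-o,\qquad H_{10}=P_0.
\end{gather*}
Counting vertices and edges gives
\begin{equation}\label{eq:phi}
\phi(P_j)=2j,\qquad \phi(T_p^j)=3+2j,\qquad \phi(H_9)=3,\qquad \phi(H_8)=4.
\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.6]
\begin{scope}
\foreach \i in {0,...,5} {\coordinate (c\i) at (60*\i:3); \fill (c\i) circle (0.09);
  \node at (60*\i:3.5) {$c_{\i}$};}
\coordinate (z0) at (90:1.2); \coordinate (z1) at (330:1.2); \coordinate (z2) at (210:1.2);
\foreach \i in {0,1,2} {\fill (z\i) circle (0.09); \draw[thick] (0,0)--(z\i);}
\fill (0,0) circle (0.09); \node at (0,-0.45) {$o$};
\node at (90:1.65) {$z_0$}; \node at (330:1.75) {$z_1$}; \node at (210:1.75) {$z_2$};
\draw[thick] (c0)--(c1)--(c2)--(c3)--(c4)--(c5)--(c0);
\draw[thick] (c0)--(z0)--(c3) (c1)--(z1)--(c4) (c2)--(z2)--(c5);
\end{scope}
\begin{scope}[xshift=10cm,yshift=-0.8cm]
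\foreach \i in {0,1,2} {\coordinate (x\i) at (90+120*\i:3.4); \fill (x\i) circle (0.09);
  \fill (90+120*\i:1.5) circle (0.09); \draw[thick] (0,0)--(x\i);
  \node at (90+120*\i:3.9) {$x_{\i}$}; \node at (70+120*\i:1.5) {$y_{\i}$};}
\fill (0,0) circle (0.09); \node at (0,-0.45) {$u$};
\draw[thick] (x0)--(x1)--(x2)--(x0);
\end{scope}
\end{tikzpicture}
\caption{The graphs $P_0$ and $T_1$.}\label{fig:base}
\end{figure}

The family $\cH_n$ is given by the following recursion:
\begin{itemize}
\item $\cH_n=\{H_n\}$ for $n\in\{3,5,7,9,10,11\}$;
\item $\cH_6=\cL_3(H_3)$ and $\cH_8=\{H_8\}\cup\cL_2(\cH_6)$;
\item $\cH_{12}=\cL_3(H_9)\cup\cL_2\bigl(\cL_3(H_7)\cup\cL_2(\cH_8)\bigr)$;
\item $\cH_{13}=\cL_3(H_{10})$, and $\cH_n=\cL_2(\cH_{n-2})$ for odd $n\ge15$;
\item $\cH_{16}=\cL_3(\cH_{13})$, and $\cH_n=\cL_3(\cH_{n-3})\cup\cL_2(\cH_{n-2})$ for all other even $n\ge14$.
\end{itemize}
In \cite{BCLPR} the sets $\cH_6$, $\cL_2(\cH_6)$ and $\cH_{13}$ are written as single graphs, and up to isomorphism they are. This is clear for $\cH_6=\{H_6\}$. In $H_6$, the ends of the two threads of length $3$ are the only pairs not joined by a path of length $1$ or $4$. In $H_{10}$, every non-adjacent pair is joined by a path of length $3$.

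Unwinding the recursion, we see that $\cH_n$ consists of the following graphs of order $n$.
\begin{itemize}
\item[(a)] For $n\in\{3,5,7,9,10,11\}$: the graph $H_n$.
\item[(b)] For $n\in\{6,8,12,14\}$: those obtained by zero or more $2$-extensions from $H_8$ or from a $3$-extension of $H_3$, $H_7$, $H_9$ or $H_{11}$.
\item[(c)] For $n=13$ and $n\ge15$: those obtained from a $3$-extension of $H_{10}$ by zero or more $2$-extensions and at most one further $3$-extension, in any order.
\end{itemize}

\begin{fact}\label{fact:lower}
For $n\ge3$ and $n\ne4$, the family $\cH_n$ is nonempty, and its members are good graphs with $f(n)$ edges.
\end{fact}

\begin{proof}
A cycle of $T_p$ consists of two or three paths between vertices of the triangle, each of length $1$ or $4$. So $T_p$ is good, as are $C_5$ and all $2$-connected subgraphs of $P_0$. Hence every member of $\cH_n$ is good, and it has $\phi=g(n)$ by \eqref{eq:phi} and (a)--(c).

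As observed in \cite{BCLPR}, in a good graph no $(0\bmod3)$-path joins the ends of an edge, and no $(1\bmod3)$-path joins the ends of a thread of length $3$. So a $3$-extension is always possible, and a $2$-extension is possible after any $2$- or $3$-extension. Thus $\cH_n\ne\emptyset$.
\end{proof}

The next fact limits the first ear that can be added to these graphs.

\begin{fact}\label{fact:paths}
$(1)$ In each of $P_0,P_1,P_2,H_9$ and $T_p$, any two vertices are joined by a $(1\bmod3)$-path.
$(2)$ In each of $P_0$ and $P_1$, any two vertices are joined by a $(2\bmod3)$-path.
\end{fact}

\begin{proof}
(1) Only non-adjacent pairs need attention. The paths $c_0c_5c_4c_3c_2$ and $c_0z_0oz_2c_2$ of $P_0$ are internally disjoint, so one of them survives the deletion of any third vertex. By symmetry this settles $H_9$.

The graph $P_2$ consists of the $8$-cycle $v_0\dots v_7=c_1c_2c_3c_4c_5z_2oz_1$ and the edges $ab$, $av_0$, $av_4$, $bv_2$, $bv_6$, where $a=c_0$ and $b=z_0$. Up to the symmetries induced by $v_i\mapsto v_{i+2}$ and $v_i\mapsto v_{-i}$, its non-adjacent pairs are the antipodal pairs of the $8$-cycle and the ends of
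\[
v_0av_4v_3v_2,\quad v_1v_0av_4v_3,\quad v_0abv_2v_3,\quad av_4v_3v_2v_1,\quad av_0v_7v_6v_5v_4v_3v_2.
\]
This settles $P_2$, and hence $P_1$ and $P_0$.

In $T_p$, use primes for a second spider. Up to symmetry, the non-adjacent pairs are the ends of
\begin{gather*}
uy_1x_1x_2x_0,\quad y_0uy_2x_2x_1,\quad y_0x_0x_2x_1y_1,\quad y_0x_0x_2x_1y_1',\\
uy_0x_0y_0'u',\quad uy_1x_1x_0y_0',\quad y_0uy_1x_1x_2y_2'u'y_0'.
\end{gather*}

(2) Every pair in $P_0$ is equivalent to $\{c_0,c_1\}$ or $\{c_0,c_2\}$. In each row below, no edge lies on all three paths, so one of them survives the deletion of any edge:
\[
\begin{array}{lll}
c_0c_5c_4c_3c_2c_1, & c_0z_0oz_2c_2c_1, & c_0c_5z_2oz_1c_1;\\
c_0c_1c_2, & c_0z_0oz_1c_1c_2, & c_0c_1z_1oz_2c_2.
\end{array}
\]
All six paths have length $2$ or $5$.
\end{proof}

\section{Some results needed in the proofs}\label{sec:lemmas}

A good graph is \emph{reduced} if it cannot be obtained from a $2$-connected graph by adding an ear of length at least $3$. The upper bound rests on the following lemma, proved in Subsection~\ref{subsec:structure}.

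\begin{lemma}\label{lem:structure}
Every reduced graph is a cycle or is isomorphic to $H_8$, $H_9$, $P_j$ or $T_p^j$, for some $j\in\{0,1,2,3\}$ and $p\ge1$.
\end{lemma}

For the rest of this section, $G$ is a reduced graph.

\begin{fact}\label{fact:thread}
If a thread $Q$ of $G$ is an ear of a $2$-connected subgraph $F$, then $\ell(Q)\le2$.
\end{fact}

\begin{proof}
Build $G$ from $F\cup Q$ by adding ears. None of them meets an internal vertex of $Q$. Adding the same ears to $F$ therefore gives a $2$-connected graph, from which $G$ arises by adding the ear $Q$.
\end{proof}

Let $C$ be a cycle of $G$. An \emph{arc} of $C$ is a path contained in $C$. A \emph{bridge} $B$ of $C$ consists of a component $D$ of $G-V(C)$ together with all edges from $D$ to $C$; chords are not counted as bridges. The vertices of $D$ are the \emph{inner vertices} of $B$, and the vertices of $B$ on $C$ are its \emph{attachments}. Every bridge has at least two attachments. An \emph{ear in $B$} means an ear of $C$ contained in $B$.

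Form $\hat B$ from $D$ by adding, for each edge $vx$ with $v\in V(D)$ and $x\in V(C)$, a new leaf that is adjacent to $v$ and \emph{represents} $x$. These are the only leaves of $\hat B$. A path between two leaves corresponds to an ear in $B$, or to a cycle if the leaves represent the same vertex. A \emph{node} of $\hat B$ is a vertex of degree at least $3$. When $\hat B$ is a tree, a \emph{segment} is a maximal thread of $\hat B$, and a \emph{leg} is a segment from a node to a leaf. If the attachments are coloured, each leaf takes the colour of the vertex it represents.

\begin{lemma}\label{lem:tree}
Let $B$ be a bridge of a cycle $C$. Suppose that its attachments are coloured, that at least two colours occur, and that every ear in $B$ with ends of different colours has length congruent to one fixed number $r$. Then
\begin{itemize}
\item[$(1)$] $\hat B$ is a tree;
\item[$(2)$] two legs at the same node lead to different vertices of $C$, and have equal length if these vertices have the same colour;
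\item[$(3)$] every segment has length $1$ or $2$;
\item[$(4)$] there is an inner vertex $o$ such that any two leaves of $\hat B$ in the same component of $\hat B-o$ have the same colour.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Suppose that $D$ contains a cycle. The graph $G-V(D)$ is connected. Enlarge its vertex set to a maximal set $W$ such that $G[W]$ is connected and $G-W$ contains a cycle, and let $Z$ be such a cycle. Let $S$ be the set of vertices outside $W$ with a neighbour in $W$. Then $|S|\ge2$, and by maximality every cycle of $G-W$ contains all of $S$.

Every vertex $v\in V(Z)\setminus S$ has degree $2$. Otherwise, by $2$-connectivity, $Z$ has an ear $Q$ starting at $v$. This ear cannot enter $W$, since $S\subseteq V(Z)$ and $v\notin S$. But the three cycles of $Z\cup Q$ share only the two ends of $Q$, which gives $|S|\le1$.

So each arc of $Z$ between consecutive vertices of $S$ is a thread. It is an ear of the cycle formed by the complementary arc and a path through $W$. By Fact~\ref{fact:thread},
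\begin{equation}\label{eq:gaps}
\text{each arc of $Z$ between consecutive vertices of $S$ has length $1$ or $2$.}
\end{equation}

Take two disjoint paths $R_1,R_2$ from $Z$ to $C$, meeting $Z\cup C$ only at their ends. We may assume that their ends on $C$ have different colours. If not, follow a path from an attachment of another colour through $D$ until it first meets $Z\cup R_1\cup R_2$. If it meets $R_i$, reroute $R_i$ along it; otherwise use it in place of $R_1$.

Give all vertices of $R_i$ the colour of its end on $C$. Then, as long as possible, give an uncoloured vertex of $D$ the colour of a coloured neighbour that is not on $Z$. Every vertex of $S$ receives a colour, because it is joined to $C$ through $W$. By construction, it is joined to $C$ by a path in $B$ that is entirely of its colour and has no other vertex on $Z$. The ends of $R_1,R_2$ on $Z$ have degree at least $3$, so they lie in $S$. Thus $S$ carries at least two colours.

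Suppose that two vertices of $S$ with different colours are joined by an arc of $Z$ of length $d$. Their paths to $C$ are disjoint, so both arcs between them extend to ears in $B$ of length congruent to $r$. Hence $\ell(Z)\equiv2d$. Apply this to two consecutive vertices of $S$ with different colours. Since $\ell(Z)\not\equiv1$, \eqref{eq:gaps} gives $d=1$ and $\ell(Z)\equiv2$. It follows that vertices of $S$ joined by an arc of length $2$ or $3$ have the same colour.

Write $Z=v_0v_1v_2v_3v_4\cdots$, where $v_0,v_1\in S$ have different colours. If $v_3\in S$, then $v_0,v_3,v_1$ have the same colour. If not, then $v_2,v_4\in S$ by \eqref{eq:gaps}, and $v_0,v_2,v_4,v_1$ have the same colour. Both are contradictions.

(2) It suffices to consider legs $L,L'$ at a node $u$ whose leaves have the same colour. Let $R$ be the path from $u$ to a leaf of another colour. Comparing the ears $L\cup R$ and $L'\cup R$ gives $\ell(L)\equiv\ell(L')$. Since $L$ is an ear of $C\cup L'\cup R$, Fact~\ref{fact:thread} gives $\ell(L)\le2$, and likewise $\ell(L')\le2$. So the lengths are equal. The legs lead to different vertices because $G$ is simple and has no $4$-cycle.

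(3) Let $Q$ be a segment. For an end $u$ of $Q$, let the \emph{side} of $u$ be the component of $\hat B-E(Q)$ containing $u$. Suppose that $u$ is a node. A node of its side farthest from $u$ has two legs in that side, so by (2) the leaves there do not all represent one vertex. As $u$ has at least two neighbours in its side, it lies between two such leaves that represent different vertices. Thus the side of $u$ contains an ear of $C$ through $u$. Add such an ear to $C$ for each end of $Q$ that is a node. Then $Q$ is an ear of the resulting $2$-connected graph, and Fact~\ref{fact:thread} applies.

(4) Suppose that both sides of a segment $Q$, with ends $u,v$, contain leaves of different colours. Then $u$ and $v$ are nodes. So $u$ lies between differently coloured leaves $a,a'$ of its side, and $v$ lies between differently coloured leaves $b,b'$ of its side. Exchanging $b$ and $b'$ if necessary, we may assume that $a,b$ differ in colour and that $a',b'$ do too. With $d$ denoting distance in $\hat B$,
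\[
2\ell(Q)=d(a,b)+d(a',b')-d(a,a')-d(b,b')\equiv r+r-r-r=0,
\]
contrary to (3).

Hence deleting any edge of $\hat B$ leaves a component in which all leaves of $\hat B$ have one colour. Direct the edge away from such a component, always directing a pendant edge away from its leaf. An oriented tree has a vertex with no outgoing edge, and this vertex serves as $o$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $B$ be a bridge of a cycle, with its attachments split into two nonempty classes. Suppose that all ears in $B$ between the classes have congruent lengths, and that all ears in $B$ within a class have length divisible by $3$. Then $B$ is a path of length $2$.

In particular, every bridge contains an ear whose length is not divisible by $3$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tree} with the classes as colours. Suppose that $\hat B$ has a node, and take one farthest from $o$. It has two legs with leaves of the same colour: by (4) if it is not $o$, and because it has at least three legs if it is $o$. By (2) and (3) these legs form an ear of length $2$ or $4$ within a class, a contradiction. So $\hat B$ is a single segment, and its length is $2$.

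If all ears in a bridge had length divisible by $3$, then any split would satisfy the hypothesis, and the bridge would be an ear of length $2$. This proves the last statement.
\end{proof}

For the rest of this section, let $C=c_0c_1\dots c_{m-1}c_0$ be any $(0\bmod3)$-cycle of $G$, and give $c_i$ the colour $i\bmod3$. Changing the starting vertex or the direction only renames the colours. An ear or a bridge of $C$ is \emph{pure} if its vertices on $C$ all have one colour, which we call its colour, and is \emph{mixed} otherwise. Two ears \emph{cross} if their four ends are distinct and alternate around $C$. A \emph{fork} is a vertex outside $C$ with at least two neighbours on $C$.

\begin{fact}\label{fact:ears}
\leavevmode
\begin{itemize}
\item[$(1)$] An ear $Q$ of $C$ is mixed if and only if $\ell(Q)\equiv1$.
\item[$(2)$] Let $Q,R$ be internally disjoint pure ears with $\ell(Q)\equiv2$. If they cross and have different colours, then $\ell(R)\equiv2$. Otherwise $\ell(R)\equiv0$.
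\item[$(3)$] The neighbours of a fork on $C$ all have one colour, and each colour has at most one fork.
\end{itemize}
\end{fact}

\begin{proof}
(1) The two arcs between the ends of $Q$ have residues $0,0$ if $Q$ is pure, and $1,2$ if $Q$ is mixed. Neither arc may form a $(1\bmod3)$-cycle with $Q$.

(2) Put $s=\ell(Q)+\ell(R)$. If the ears do not cross, substitute them for two edge-disjoint arcs of residue $0$ to get a cycle of residue $s$. If they cross, their ends cut $C$ into arcs of residues $d,-d,d,-d$, where $d\equiv0$ exactly when the colours agree. The two cycles containing both ears then have residues $s\pm2d$. So for crossing ears of different colours we have $s\pm1\not\equiv1$, whence $s\equiv1$ and $\ell(R)\equiv2$. In all other cases $s\not\equiv1$, so $\ell(R)\not\equiv2$, and $\ell(R)\equiv0$ by (1).

(3) Apply (1) and (2) to ears of length $2$.
\end{proof}

\begin{lemma}\label{lem:mixed}
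The inner vertices of a mixed bridge $B$ induce $K_{1,2}$ or $K_{1,3}$. The centre of this star has no neighbour on $C$. Each of its other vertices, called the \emph{tips}, has neighbours of exactly one colour on $C$, and different tips have different colours. If there are only two tips, both are forks.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:ears}(1), Lemma~\ref{lem:tree} applies with $r=1$. Root $\hat B$ at $o$. For $v\ne o$, the leaves at or below $v$ have one colour. Comparison with a leaf of another colour shows that their distances from $v$ have a common residue $h(v)\in\{0,1,2\}$.

Let $v\ne o$ be a node. Two downward paths from $v$ form a pure ear or a cycle of residue $2h(v)$, so $h(v)\ne2$. In particular, if there is no node below $v$, then its downward legs have length $1$ and $v$ is a fork. Suppose that $h(v)=0$. Two segments leading down from $v$, having length $1$ or $2$, end at vertices with $h\ne0$, which must be nodes. At or below each of them there is a fork, contrary to Fact~\ref{fact:ears}(3). Hence $h(v)=1$ for every node $v\ne o$. A segment leading down from $v$ ends at a vertex with $h\ne1$, hence at a leaf, and so has length $1$. Thus every node other than $o$ is a fork whose children are all leaves.

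Consequently each branch at $o$ is a path of length $1$ or $2$ to a leaf, or such a path to a fork followed by the fork's leaves. The leaves of a branch are at a common distance $1$, $2$ or $3$ from $o$, which we call its depth. The depths of two branches of different colours have sum congruent to $1$, and hence equal to $4$.

If some branch has depth $2$, then all do. No two of them have the same colour, since there is no pure ear or cycle of length $4$. So we have the required star, with centre $o$.

Otherwise some branch has depth $3$, and it contains a fork $z$. All branches of other colours have depth $1$, so they share a single colour. A second branch of the colour of $z$ would have depth $3$ and contain a second fork, so there is none. The inner vertices are therefore $o$, $z$ and their common neighbour, which is the required centre.

Finally, if there were two tips and one of them were not a fork, then $\hat B$ would have a segment of length at least $3$.
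\end{proof}

Since Lemma~\ref{lem:mixed} holds for every $(0\bmod3)$-cycle, it also gives information about $C$ itself.

\begin{lemma}\label{lem:arc}
Let $A$ be an arc of $C$ with $\ell(A)\equiv1$ whose ends are attachments of a bridge $B$. Then $\ell(A)\in\{1,4\}$. If another bridge $B'$ is attached at an internal vertex $v$ of $A$, then $v$ is the middle vertex of $A$, and $B'$ has only one inner vertex.
\end{lemma}

\begin{proof}
Replace $A$ by an ear in $B$ with the same ends. By Fact~\ref{fact:ears}(1), this gives a $(0\bmod3)$-cycle $C'$ of which $A$ is a mixed ear. If $A$ is not an edge, then it lies in a mixed bridge of $C'$. By Lemma~\ref{lem:mixed}, its internal vertices are a tip, the centre and another tip, so $\ell(A)=4$. The inner vertices of $B'$ belong to the same bridge of $C'$. So there is only one of them, the third tip, and its only neighbour inside $A$ is the centre.
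\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

By Fact~\ref{fact:lower}, it suffices to show that every good $n$-vertex graph $G$ with $\phi(G)\le g(n)$ belongs to $\cH_n$. Remove ears of length at least $3$ for as long as $2$-connectivity can be kept. This shows that $G$ is built from a reduced graph $G_0$ by successively adding ears of lengths $t_1,\dots,t_k\ge3$, where $k\ge0$. Thus
\begin{equation}\label{eq:sum}
\phi(G_0)+\sum_{i=1}^k(t_i-3)=\phi(G)\le g(n).
\end{equation}
All intermediate graphs are good, so ears of lengths $3$ and $4$ give $2$-extensions and $3$-extensions, respectively.

If $n=5$, then $G_0$ is $C_3$ or $C_5$ by Lemma~\ref{lem:structure}. A triangle has no $2$-extension, so $G\cong H_5$. Now let $n\ne5$, so that $g(n)\le4$. By Lemma~\ref{lem:structure} and \eqref{eq:phi}, $G_0$ is one of $P_0$, $P_1$, $P_2$, $H_8$, $H_9$ and $T_p$ with $p\ge0$. If $k\ge1$ and $G_0\ne H_8$, then $t_1\not\equiv0$ by Fact~\ref{fact:paths}(1), and in particular $t_1\ge4$.

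Suppose first that $G_0=P_j$. If $k=0$, then $g(10)=0$ gives $G\cong H_{10}$. If $k\ge1$, then \eqref{eq:sum} gives $j\le1$, and so $t_1\equiv1$ by Fact~\ref{fact:paths}(2). The first ear adds $3$ or at least $6$ vertices, and each later ear adds at least $2$. Hence $n=13$ or $n\ge15$, and $g(n)\le2$. Now \eqref{eq:sum} forces $j=0$ and $t_1=4$, and all later ears have length $3$ except for at most one of length $4$. So $G$ is as in (c).

Suppose next that $G_0$ is $H_8$, $H_9$ or $T_p$. Then $g(n)\ge3$, so $n\le14$ and $G_0$ is one of $H_3,H_7,H_8,H_9,H_{11}$. We are done if $k=0$, so let $k\ge1$. By \eqref{eq:sum}, if $G_0=H_8$ then all ears have length $3$, and otherwise $t_1=4$ and all later ears have length $3$. In either case $\phi(G)=4$, so $n\in\{6,8,12,14\}$ and $G$ is as in (b). \qed

\subsection{Proof of Lemma~\ref{lem:structure}}\label{subsec:structure}

Let $G$ be a reduced graph that is not a cycle.

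\begin{claim}
$G$ has a $(0\bmod3)$-cycle.
\end{claim}

\begin{proof}
Suppose that every cycle has residue $2$. A shortest cycle $C$ has no chord, so it has a bridge $B$. For any ear in $B$, the lengths of the ear and of the two arcs between its ends have pairwise sums of residue $2$. So all three have residue $1$. Three attachments would therefore cut $C$ into three arcs of residue $1$, giving $\ell(C)\equiv0$. Hence $B$ has two attachments. By Lemma~\ref{lem:two} it is an ear of length $2\not\equiv1$, a contradiction.
\end{proof}

Let $C=c_0c_1\dots c_{m-1}c_0$ be a shortest $(0\bmod3)$-cycle, coloured as before, with indices modulo $m$. A chord would be a mixed ear, and substituting it for its arc of residue $1$ would give a shorter $(0\bmod3)$-cycle. So $G$ is the union of $C$ and its bridges, and there is at least one bridge.

\begin{claim}\label{cl:fork}
Suppose that a tip $z$ of a mixed bridge is a fork, and let $b$ be an attachment of this bridge of another colour. Then $C$ can be labelled so that $b=c_1$ and the neighbours of $z$ on $C$ are exactly $c_{-3}$ and $c_0$.
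\end{claim}

\begin{proof}
Choose the starting vertex and the direction so that $b=c_1$ and the neighbours of $z$ have colour $0$. By Lemma~\ref{lem:arc}, the forward arc from each of them to $c_1$ has length $1$ or $4$.
\end{proof}

\begin{case}
Every bridge is pure.
\end{case}

If there were only one bridge, an arc between consecutive attachments would be a thread of length at least $3$. It would be an ear of the cycle formed by the complementary arc and an ear in the bridge, contrary to Fact~\ref{fact:thread}. So there are at least two bridges. By Lemma~\ref{lem:two} and Fact~\ref{fact:ears}(1), each contains an ear of residue $2$.

Let $B$ be a bridge, and let $Q$ be an ear of residue $2$ in another bridge. By Fact~\ref{fact:ears}(2), $B$ and $Q$ have different colours, and the ends of $Q$ separate the attachments of $B$ into two nonempty classes. By the same fact, ears in $B$ have residue $2$ between the classes and residue $0$ within a class. So $B$ is a path of length $2$ by Lemma~\ref{lem:two}.

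The bridges are thus two or three pairwise crossing paths of length $2$ with distinct colours, and $G$ is a subdivision of $K_4$ or $K_{3,3}$. By Fact~\ref{fact:thread}, every arc between consecutive attachments has length $1$ or $2$, and this length is determined by the colours of its ends. With two bridges the lengths are $1,2,1,2$, and $G\cong H_8$. With three bridges they are all $1$ or all $2$, and $G\cong H_9$ or $G\cong T_3^3$.

\begin{case}
Some mixed bridge $B$ has two tips.
\end{case}

Both tips are forks. By Claim~\ref{cl:fork}, we may assume that one is attached at $c_{-3},c_0$, and the other at $c_1$ and exactly one more vertex. By Lemma~\ref{lem:arc}, the forward arcs from $c_0$ and from $c_{-3}$ to this vertex have length $1$ or $4$. So it is both $c_4$ and $c_{-2}$. Hence $m=6$ and $C\cup B=P_0-z_2$.

Apply Lemma~\ref{lem:arc} to the arcs $c_0c_1c_2c_3c_4$ and $c_3c_4c_5c_0c_1$. It shows that any other bridge is a path of length $2$ from $c_2$ to $c_5$, and there is at most one by Fact~\ref{fact:ears}(3). So $G$ is $P_0-z_2\cong H_9$, or $G$ is $P_0$ without the edge $oz_2$, which is isomorphic to $P_1$.

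\begin{case}
Some mixed bridge $B$ has three tips.
\end{case}

Call three attachments of $B$ with distinct colours a \emph{triple}. A triple cuts $C$ into three arcs, whose residues are all $1$ or all $2$.

\begin{subcase}
Some triple gives arcs of residue $2$.
\end{subcase}

The union of any two of these arcs has length $4$ by Lemma~\ref{lem:arc}. So $m=6$, and we may assume that the triple is $c_1,c_3,c_5$. Every vertex of $C$ is internal to one of the three unions, and their middle vertices are $c_1,c_3,c_5$. By Lemma~\ref{lem:arc}, any other bridge would have a single inner vertex, adjacent to at least two of $c_1,c_3,c_5$. This contradicts Fact~\ref{fact:ears}(3). Hence $G=C\cup B$. By Lemma~\ref{lem:mixed}, $G$ is $P_0$ with a subset of the edges $z_2c_2,z_1c_4,z_0c_0$ deleted, that is, $G\cong P_j$ for some $j$.

\begin{subcase}
Every triple gives arcs of residue $1$.
\end{subcase}

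Suppose that a tip $z$ of $B$ is a fork, and label $C$ as in Claim~\ref{cl:fork}. Then $B$ is not attached at $c_{-1}$, since $c_{-3},c_{-1},c_1$ would be a triple with arcs of residue $2$. By Lemma~\ref{lem:arc}, an attachment of colour $2$ lies $1$ or $4$ steps before $c_0$, so it is $c_{-4}$. Then $B$ is not attached at $c_{-2}$ either, in view of $c_{-4},c_{-2},c_0$. By Lemma~\ref{lem:arc} for the arcs $c_{-3}\dots c_1$ and $c_{-4}\dots c_0$, no other bridge is attached at $c_{-2}$ or $c_{-1}$. So $c_{-3}c_{-2}c_{-1}c_0$ is a thread. It is an ear of the cycle formed by $z$ and the complementary arc, contrary to Fact~\ref{fact:thread}.

Therefore $B$ is a spider. Let $x_0,x_1,x_2$ be its feet. They cut $C$ into arcs $A_0,A_1,A_2$, where $x_i\notin V(A_i)$. By Lemma~\ref{lem:arc}, each $A_i$ has length $1$ or $4$, and bridges are attached only at feet and at middle vertices of these arcs.

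Suppose that $\ell(A_i)=4$. Its middle vertex $q_i$ has the colour of $x_i$. The arc $A_i$ is an ear of the cycle obtained by rerouting it through $B$, so it is not a thread, and some bridge is attached at $q_i$. By Lemma~\ref{lem:arc} and Fact~\ref{fact:ears}(3), this bridge is unique and is a path of length $2$ from $q_i$ to $x_i$. Together with $A_i$, it forms a spider with feet $x_0,x_1,x_2$.

Every remaining bridge is attached only at feet. It is therefore mixed and has no fork, so by Lemma~\ref{lem:mixed} it too is a spider with feet $x_0,x_1,x_2$. Hence $G\cong T_p^j$ for some $p\ge1$, where $j$ is the number of arcs $A_i$ of length $4$. \qed

\section{Concluding remarks}\label{sec:remarks}

Since the proof uses no earlier theorem on $(1\bmod3)$-cycles, it also gives new proofs of two of them.

First, a good graph of minimum degree at least $3$ is reduced, and $P_0$ is the only graph in Lemma~\ref{lem:structure} without a vertex of degree $2$. This recovers the theorem of Dean {\it et al.} \cite{DKOT} that every $2$-connected graph of minimum degree at least $3$, other than the Petersen graph, has a $(1\bmod3)$-cycle.

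Second, $f(n)\le\frac53(n-1)$, with equality only for $n=10$, and $K_2$ satisfies the same bound strictly. Summing over blocks recovers the result of \cite{BLPZ} that a graph with no $(1\bmod3)$-cycle has at most $\frac53(n-1)$ edges, with equality for $n\ge2$ exactly when it is connected and all its blocks are Petersen graphs.

\end{document}
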